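\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\DeclareMathOperator{\rk}{rk}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{On the stability of the tangent bundle\\ of Fano manifolds of large pseudoindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
A complex projective manifold $X$ with $-K_X$ ample is a {\em Fano manifold}. Its {\em pseudoindex} $\iota$ is the least anticanonical degree of a rational curve on $X$. By Kobayashi and L\"ubke, a K\"ahler--Einstein metric forces $T_X$ to be polystable with respect to $-K_X$. Xu and Zhuang \cite{XZ} have obtained the same conclusion from K-semistability. An unstable (that is, not semistable) tangent bundle is therefore an obstruction, and one would like to know where it comes from.

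In dimension 3, Steffens \cite{St} showed that it always comes from a Mori contraction, and he listed the exceptions to stability. He suggested that the first statement might hold in all dimensions; see also \cite[Conjecture 3.21]{Pe}, and \cite{CL} for a birational variant. Some hypothesis is needed. Kanemitsu \cite{Ka} found counterexamples with $b_2=1$, the smallest of dimension 14 and pseudoindex 6, and Reynolds found a toric counterexample of dimension 4 (see \cite[\S8]{Wu}). In the positive direction, let $b_2=1$ and $n=\dim X$. Then $T_X$ is stable for $n\le5$ and semistable for $n=6$ \cite{H1}. It is also stable if the index exceeds $(n+1)/2$ and the ample generator of $\mathrm{Pic}(X)$ is very ample \cite{HM,H2}.

We prove analogues of both theorems of Steffens in every dimension and for every $b_2$, under a bound on the pseudoindex.

\begin{main}\label{main1}
Let $X$ be a Fano $n$-fold, $n\geq3$, of pseudoindex $\iota\ge n/2$. Assume that $T_X$ is unstable.

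Then $\mu(T_{X/Y})>\mu(T_X)$ for the contraction $X\to Y$ of some extremal ray. The statement becomes false if $n/2$ is replaced by $(n-1)/2$.
\end{main}

\begin{main}\label{main2}
Up to isomorphism, the number of Fano $n$-folds with $\iota\ge n/2$ and unstable tangent bundle is
\begin{center}
\begin{tabular}{cl}
1 & for odd $n\ge 3$,\\
5 & for $n=4,6$,\\
6 & for $n=8,10$,\\
7 & for even $n\ge12$.
\end{tabular}
\end{center}
\end{main}
These manifolds are listed in Theorem \ref{list}. The last assertion of Theorem \ref{main1} is proved in Example \ref{example}. That example is a smooth degeneration of a flag manifold, so it also shows that semistability of $T_X$ is not constant on deformation classes of Fano manifolds.

Our main tool is the geometry of minimal rational curves. Hwang and Mok apply Zak's theorem on tangencies to the tangent directions of these curves. This needs the directions to form a smooth variety, which is where very ampleness enters. We replace Zak's theorem by an argument with chains of two curves (Proposition \ref{chain}). It also applies to the fibres of a Mori fibration, and so lets us treat manifolds with two fibrations without classifying them. For birational contractions we use Watanabe's classification.

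The general problem for $b_2=1$ is not settled here. In particular we do not decide whether 14 is the least dimension of a counterexample, and for $n=2\iota$ we prove only semistability.

\section{Preliminaries}
Throughout, $X$ is a Fano manifold of dimension $n$. For a torsion free sheaf $\CF$ we set $\mu(\CF)=c_1(\CF).(-K_X)^{n-1}/\rk\CF$. We normalise degrees of sheaves and divisors by
$$\deg\CF=c_1(\CF).(-K_X)^{n-1}/\mu(T_X).$$
Thus $T_X$ is semistable if and only if $\deg\CF\le\rk\CF$ for all $\CF\subset T_X$. If $C$ is a member of a covering family of curves, we write $\CF.C=c_1(\CF).C$ and $\mu_C(\CF)=\CF.C/\rk\CF$.

A {\em foliation} is a saturated subsheaf of $T_X$ closed under the Lie bracket. We write $\CF+\CG$ for the {\em saturation} of the sum of two subsheaves of $T_X$. Projective bundles parametrise quotients, $Q^m$ is the smooth quadric of dimension $m$, and $V_7$ is the blow-up of $\PP^3$ in a point.

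\begin{theorem}[\cite{GKP,CP}]\label{fol}
The slopes of the nonzero subsheaves of $T_X$ with respect to a movable curve class have a maximum. If it is positive, every saturated subsheaf attaining it is a foliation, and is the relative tangent sheaf of a rational map.
\end{theorem}

\begin{definition}
A {\em Mori fibration} is the contraction $f:X\to Y$ of an extremal ray, with $e=n-\dim Y>0$. We allow $Y$ to be a point. Among the covering families of rational curves contracted by $f$, fix a family $\CK$ of least anticanonical degree $d$. A general member $C$ of $\CK$ is called a {\em minimal curve} of $f$.
\end{definition}

The following facts are standard \cite{Ko,H2}. We have $\iota\le d\le e+1$. The curve $C$ avoids any given subset of codimension 2, and on its normalisation
$$T_X|_C=\OO(2)\oplus\OO(1)^{d-2}\oplus\OO^{n-d+1}.$$
We denote the ample part by $T_C^+$. There is a dense open set $X^0$ over which the universal family of $\CK$ is proper, and such that all members meeting $X^0$ are free. Let $\CK_x$ be its fibre over a general point $x$. By \cite{Ke}, the curves in $\CK_x$ are immersed at $x$, and their tangent directions define a finite morphism $\tau_x$ from $\CK_x$ to the space of lines in $T_xX$. The affine tangent space of its image at a general $[C]$ is $T^+_{C,x}$.

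\begin{lemma}\label{tangent}
A foliation $\CF$ tangent to the minimal curves of a Mori fibration $X\to Y$ contains $T_{X/Y}$, and $(T_X/\CF).C=0$. If $b_2(X)=2$ and $X$ has two Mori fibrations, then no foliation other than $T_X$ contains both relative tangent sheaves.
\end{lemma}
\begin{proof}
Let $q$ be the corank of $\CF$. Bott's connection makes $(T_X/\CF)|_C$ flat, hence of degree zero. So $\det(T_X/\CF)$ is trivial on a general fibre $P$, and the twisted $q$-form defining $\CF$ gives a section of $\Omega^q_X|_P$. The normal bundle $N_P$ is trivial and $H^0(\Omega_P^j)=0$ for $j>0$. Hence the section lies in $\bigwedge^qN_P^*$, and $T_P\subset\CF|_P$. In the second situation $\det(T_X/\CF)$ is trivial on $X$, so $H^0(\Omega_X^q)\ne0$ and $q=0$.
\end{proof}

The next statement collects Watanabe's classification results \cite{W1,W2,W3}, the list of Fano 4-folds of index two recalled there, and the generalised Mukai conjecture for $\iota\ge(n+3)/3$ \cite{NO}.

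\begin{theorem}\label{class}
Let $n\ge3$ and $\iota\ge n/2$. Assume that $b_2(X)\ge3$, or that some extremal ray of $X$ has a birational contraction. Then $X$ is one of the following:
\begin{enumerate}
\item[(a)] $(\PP^1)^3$, $(\PP^1)^4$, $(\PP^1)^2\times\PP^2$, $\PP^1\times\PP(T_{\PP^2})$ or $(\PP^2)^3$;
\item[(b)] $\PP^1\times V_7$;
\item[(c)] one of the projective bundles (1)--(6) of Theorem \ref{list};
\item[(d)] the blow-up of $Q^{2\iota}$ along a smooth linear section $Q^{\iota-1}$ or a linear subspace $\PP^{\iota-1}$.
\end{enumerate}
\end{theorem}

We shall also use three further results.
\begin{enumerate}
\item[(A)] An equidimensional contraction of an extremal ray of a projective manifold, of relative dimension $e>0$ and length $e+1$, is a $\PP^e$-bundle \cite[Theorem 1.3]{HN}.
\item[(B)] A Fano $m$-fold of pseudoindex at least $m$ is $\PP^m$ or $Q^m$ \cite{DH}.
\item[(C)] A foliation on $\PP^m$ of rank $r$, $0<r<m$, with $c_1=r$ is given by the projection from a linear $\PP^{r-1}$ \cite[Th\'eor\`eme 3.8]{DC}.
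\end{enumerate}

\section{Fano manifolds with $b_2=1$}
For use in the next section we work with any Mori fibration $f:X\to Y$, keeping the notation $e,d,\CK,C$. The case $b_2=1$ is that in which $Y$ is a point.

\begin{proposition}\label{chain}
Let $0\neq\CF\subsetneq T_{X/Y}$ be the relative tangent sheaf of a rational map $\pi:X\dashrightarrow Z$ to a projective variety. Then $\mu_C(\CF)\le1$. If $\mu_C(\CF)>1/2$, there is a saturated sheaf $\CD$ with $\CF\subsetneq\CD\subset T_{X/Y}$ and $\mu_C(\CD/\CF)>1$.
\end{proposition}
\begin{proof}
By Lemma \ref{tangent}, $C$ is not tangent to $\CF$. So the ample part of the subbundle $\CF|_C\subset T_X|_C$ has the form $\CF_C^+=\OO(1)^s$, and $\CF.C\le s$. This gives the first assertion. Assume now that $\mu_C(\CF)>1/2$, so that $2s>\rk\CF$.

Let $x$ be general, and let $C,C'$ be general members of two components of $\CK_x$, possibly the same one. We claim that
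\begin{equation}\label{claim}
T_xC\subset\CF_x+T^+_{C',x}.
\end{equation}
Suppose not. Then
\begin{equation}\label{meet}
0\ne(T_xC\oplus\CF^+_{C,x})\cap T^+_{C',x}\subset\CF_x ,
\end{equation}
where the intersection is nonzero because it contains $\CF^+_{C,x}\cap\CF^+_{C',x}$.

\smallskip\noindent{\em Step 1. Curves with a fixed image in $Z$.}
Let $y$ be a general point of $C$, and let $u:\PP^1\to X$ parametrise $C$ with $u(0)=y$. The curve avoids the indeterminacy locus of $\pi$, and $g=\pi\circ u$ is an immersion at $0$. On the space of deformations of $u$ sending $0$ to $y$, the differential of $u'\mapsto\pi\circ u'$ has kernel $H^0(u^*\CF\otimes\OO(-[0]))$. By generic smoothness, the deformations with $\pi\circ u'=g$ form near $u$ a smooth family with this tangent space.

Let $\Phi$ be the normalisation of the closure of this family in $\CK_y$, and let $S\to\Phi$ be the universal $\PP^1$-bundle. At the general point $(C,x)$, the differential of $S\to X$ has image $T_xC\oplus\CF^+_{C,x}$.

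The finite map $\tau_y$ sends $\Phi$ into the space of lines in $\CF_y\oplus T_yC$. Hence the curves whose direction at $y$ lies in $\CF_y$ form an ample divisor $\Phi_\infty\subset\Phi$.

Every curve in $\Phi_\infty$ is contracted by $\pi$. Indeed, a parametrisation $v$ of it is a limit of maps $v_i$ with $\pi\circ v_i=g\circ a_i$, where the $a_i$ are M\"obius transformations fixing $0$. As $\pi$ is regular at $y$ and $g$ is an immersion at $0$, the $a_i$ converge uniformly near $0$. Their limit has derivative zero at $0$, so it is constant. Thus $\pi\circ v$ is constant.

\smallskip\noindent{\em Step 2. Chains of two curves.}
Let $V$ be the space of free members of $\CK$ with two marked points. Evaluation at the first point is a smooth morphism $V\to X$. So $S\times_XV$ is smooth over $S$, and in particular normal. It parametrises chains of two curves starting at $y$. Let $\nu$ be the map sending a chain to its node, and $\varphi$ the map sending it to its end point. The map $\varphi$ is proper over $X^0$.

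Let $W$ be the component of $\varphi^{-1}(X^0)$ containing $w=(C,x,C',z)$, where $z\in C'$ is general. All the data were chosen generally, so $w$ is a general point of $W$. The deformations of $C'$ fixing $z$ move $x$ in the directions $T^+_{C',x}$. Therefore $d\nu(\ker d_w\varphi)$ is the space in (\ref{meet}). Along a general fibre of $\varphi$, then, the node moves while the rational map $\psi=\pi\circ\nu$ is locally constant.

Let $W\to W'$ be the first map in the Stein factorisation of $\varphi|_W$. Then $\psi$ descends to a rational map $\psi'$ on $W'$. Since $\pi|_C$ is not constant, a general fibre of $W\to W'$ is not contracted in $\Phi$. Being complete, it meets the inverse image of $\Phi_\infty$. So some component $W_\infty$ of this inverse image dominates $W'$.

Since $W\to S$ is smooth, $W_\infty$ dominates a component of $S|_{\Phi_\infty}$. At a general point of $W_\infty$ the node is therefore a general point of a curve of $\Phi_\infty$. By Step 1, $\psi$ is regular there with value $\pi(y)$. Hence $\psi'$ is constant, and so is $\psi$. This is absurd, because the node can move along $C$. We have proved (\ref{claim}).

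\smallskip\noindent{\em Step 3.}
Let $\CD\subset T_{X/Y}$ be the saturated sheaf spanned at a general $x$ by $\CF_x$ and the image of $\tau_x$. It contains $T^+_{C',x}$, so (\ref{claim}) gives $\CD_x=\CF_x+T^+_{C',x}$. Thus
$$\OO(2)\oplus\OO(1)^{d-2}\longrightarrow(\CD/\CF)|_{C'}$$
is generically surjective, and it is nonzero on $\OO(2)$. All summands of the target have degree at least 1, and one has degree at least 2.
\end{proof}

\begin{theorem}\label{relative}
Every subsheaf $\CG\subset T_{X/Y}$ with $0<\rk\CG<e$ satisfies $\mu_C(\CG)<d/e$ or $\mu_C(\CG)\le1/2$.
\end{theorem}
\begin{proof}
Suppose not. Since $\mu_C(T_{X/Y})=d/e$, the maximum of $\mu_C$ on subsheaves of $T_{X/Y}$ is then attained by a saturated $\CF\ne T_{X/Y}$, and it exceeds $1/2$. It is also the maximum for $T_X$, because $T_X/T_{X/Y}$ is trivial on $C$. By Theorem \ref{fol}, Proposition \ref{chain} applies to $\CF$. It gives $\mu_C(\CD/\CF)>1\ge\mu_C(\CF)$, which contradicts maximality.
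\end{proof}

\begin{corollary}\label{one}
Let $X$ be a Fano $n$-fold with $b_2=1$, and let $d\ge\iota$ be the least anticanonical degree of a covering family of rational curves. Then $T_X$ is semistable if $d\ge n/2$, and stable if $d>n/2$.
\end{corollary}

\section{Fano manifolds with $b_2\geq2$}
Theorems \ref{main1} and \ref{main2} follow from the next result together with Example \ref{example}.

\begin{theorem}\label{list}
Let $X$ be a Fano $n$-fold with $n\ge3$ and $\iota\ge n/2$.\\
i) If $X$ is in the following list, then $\mu(T_{X/Y})>\mu(T_X)$ for a Mori fibration $X\to Y$. Here $n=2\iota-1$ in case (1), and $n=2\iota$ otherwise.
\begin{enumerate}
\item[(1)] $\PP(\OO(1)\oplus\OO^{\iota-1})$ over $\PP^\iota$.
\item[(2)] $\PP(\OO(1)\oplus\OO^{\iota})$ over $\PP^\iota$.
\item[(3)] $\PP(\OO(1)\oplus\OO^{\iota-1})$ over $\PP^{\iota+1}$.
\item[(4)] $\PP(\OO(2)\oplus\OO^{\iota-1})$ over $\PP^{\iota+1}$.
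\item[(5)] $\PP(\OO(1)\oplus\OO^{\iota-1})$ over $Q^{\iota+1}$.
\item[(6)] $\PP(\OO(1)^2\oplus\OO^{\iota-2})$ over $\PP^{\iota+1}$, with $\iota\ge3$.
\item[(7)] $\PP^1\times V_7$.
\item[(8)] The blow-up of $Q^{2\iota}$ along a smooth linear section $Q^{\iota-1}$, with $\iota\ge4$.
\item[(9)] The blow-up of $Q^{2\iota}$ along a linear subspace $\PP^{\iota-1}$, with $\iota\ge6$.
\end{enumerate}
ii) In all other cases $T_X$ is semistable.
\end{theorem}
\begin{proof}
Corollary \ref{one} covers $b_2=1$. The manifolds in Theorem \ref{class}(a) are homogeneous, hence K\"ahler--Einstein, so their tangent bundles are semistable. By Theorem \ref{class} three steps remain.

\noindent Step 1. The projective bundles and $\PP^1\times V_7$ (Proposition \ref{split}).

\noindent Step 2. The blow-ups of quadrics (Proposition \ref{quadric}).

\noindent Step 3. Manifolds with $b_2=2$ and two Mori fibrations (Proposition \ref{two}).
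\end{proof}

\subsection*{Projective bundles and blow-ups}
\begin{proposition}\label{split}
Assertion i) holds in cases (1)--(7).
\end{proposition}
\begin{proof}
In cases (1)--(6) write $f:X=\PP(\bigoplus_{j=0}^r\OO(a_j))\to Y$, where $Y$ has dimension $m\ge2$ and index $i_Y$. On the standard $r$-simplex $\Delta$ consider the function
$$\lambda(x)=\frac1{i_Y}\Big((r+1)\sum a_jx_j-\sum a_j\Big).$$
It is nonconstant with mean zero, and $1+\lambda>0$ because $X$ is Fano. The Segre classes of a split bundle give
$$(-K_{X/Y}-sf^*K_Y)^n=c\int_\Delta(s+\lambda)^m,$$
with $c>0$ independent of $s$. Differentiating at $s=1$, we find
$$\frac{\mu(f^*T_Y)}{\mu(T_X)}=\frac{\int_\Delta(1+\lambda)^{m-1}}{\int_\Delta(1+\lambda)^m}.$$
The denominator exceeds the numerator by $\int_\Delta\lambda\big((1+\lambda)^{m-1}-1\big)>0$. Hence $\mu(T_{X/Y})>\mu(T_X)$.

Pull-back from a factor of a product preserves normalised degrees. So case (7) follows from case (1) with $\iota=2$, taking $Y=\PP^1\times\PP^2$.
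\end{proof}

We shall use the following formula repeatedly. If $-K_X=A_1+A_2$, then
\begin{equation}\label{mean}
\deg A_1=\frac{\sum_i i\,w_i}{\sum_i w_i},\qquad\text{where } w_i=\binom ni A_1^i.A_2^{n-i}.
\end{equation}

\begin{proposition}\label{quadric}
Theorem \ref{list} holds for the manifolds of Theorem \ref{class}(d).
\end{proposition}
\begin{proof}
Let $H$ be the pull-back of the hyperplane class, $E$ the exceptional divisor and $L=H-E$. Then $-K_X=\iota(H+L)$. The system $|L|$ defines a Mori fibration $X\to Y=\PP^m$, with $m=\iota$ for the quadric centre and $m=\iota+1$ for the linear centre.

Write $\deg H=1+\varepsilon$ and $\deg L=1-\varepsilon$, where $0<\varepsilon<1$. Since $c_1(T_X/T_{X/Y})=(m+1)L$, we have
$$\mu(T_{X/Y})>\mu(T_X)\iff\varepsilon>\frac1{m+1}.$$
Now $L^i.H^{n-i}=2$ for $i\le\iota$. For $i>\iota$ this number vanishes, except that $L^{\iota+1}.H^{\iota-1}=1$ for the linear centre. Put $\beta=\binom{2\iota}{\iota}$. Then (\ref{mean}) gives, in the two cases respectively,
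$$\varepsilon=\frac{\beta}{4^\iota+\beta},\qquad\varepsilon=\frac{\iota\beta}{(\iota+1)4^\iota+(2\iota+1)\beta}.$$
The condition $\varepsilon>1/(m+1)$ becomes $\iota\beta>4^\iota$, respectively $(\iota-1)\beta>4^\iota$. In both inequalities the ratio of the left side to the right side increases with $\iota$. For $\iota=3,4$ the first reads $60<64$ and $280>256$. For $\iota=5,6$ the second reads $1008<1024$ and $4620>4096$. This gives exactly cases (8) and (9).

In the remaining cases $\varepsilon\le1/(\iota+1)$. Suppose that $T_X$ is unstable. Its maximal destabilising subsheaf $\CF$ is a foliation different from $T_{X/Y}$. Let $k$ be its rank, and write $c_1(\CF)=aH+a'L$. Stability of $T_{Q^n}$ gives $a+a'\le k-1$, so
$$\deg\CF=(a+a')(1-\varepsilon)+2a\varepsilon\le k-1+\varepsilon(2a-k+1).$$
Restriction to a minimal curve $C$ of $X\to Y$ gives $a\le\min(k+1,\iota)$. Thus $2a-k+1\le\iota+1$, and so $\deg\CF\le k$, unless $(k,a)=(\iota-1,\iota)$. In that case $\CF|_C=T_C^+$, and Lemma \ref{tangent} gives $\CF=T_{X/Y}$. Either way we have a contradiction.
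\end{proof}

\subsection*{Manifolds with two fibrations}
\begin{proposition}\label{two}
Let $b_2(X)=2$, $n\ge3$ and $\iota\ge n/2$. If both extremal contractions $f_j:X\to Y_j$, $j=1,2$, are Mori fibrations, then $T_X$ is semistable.
\end{proposition}

We first fix notation and prove three lemmas. Let $T_j=T_{X/Y_j}$ have rank $e_j$, and let $C_j$ be a minimal curve of $f_j$, of degree $d_j$. Each fibration is finite on the fibres of the other, so $T_1\cap T_2=0$. Since $e_j\ge d_j-1\ge\iota-1$, we have
$$g:=n-e_1-e_2\in\{0,1,2\},\qquad e_j\le\iota+1<2d_j.$$
Theorem \ref{relative} therefore gives
\begin{equation}\label{fibre}
\mu_{C_j}(\CG)<d_j/e_j\quad\text{for all }\CG\subset T_j\text{ with }0<\rk\CG<e_j.
\end{equation}
In particular $\CG.C_j\le\rk\CG$ for such $\CG$.

Let $L_1,L_2$ be the nef $\mathbb Q$-divisor classes dual to $C_1,C_2$, and put $u_j=\deg L_j$. Then $-K_X=d_1L_1+d_2L_2$. Define $w_i$ by (\ref{mean}) with $A_j=d_jL_j$. The class $L_1$ comes from $Y_2$ and $L_2$ comes from $Y_1$, so $w_i=0$ unless $e_1\le i\le n-e_2$. Hence
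\begin{equation}\label{range}
e_j\le d_ju_j\le e_j+g,\qquad d_1u_1+d_2u_2=n.
\end{equation}
Finally, define integers $\gamma_j$ by $c_1(T_1)=d_1L_1-\gamma_1L_2$ and $c_1(T_2)=d_2L_2-\gamma_2L_1$. Each of the following lemmas also holds with the two fibrations interchanged.

\begin{lemma}\label{nu}
Let $\CF$ be a foliation, and put $\nu_2=-\big((\CF+T_2)/T_2\big).C_2$. Then
$$\nu_2\ge0,\qquad\CF.C_2\le(\CF\cap T_2).C_2-\nu_2 .$$
If $\nu_2=0$, then $\CF+T_2$ is a foliation. If $g\ge1$, then $\gamma_1\ge1$.
\end{lemma}
\begin{proof}
We have $\CF/(\CF\cap T_2)\subset(\CF+T_2)/T_2\subset T_X/T_2$, and the last sheaf is trivial on a general fibre of $f_2$. This gives the inequalities.

If $\nu_2=0$, the middle sheaf has trivial determinant on that fibre, so it is a constant subspace. Then $[T_2,\CF+T_2]\subset\CF+T_2$. Together with $[\CF,\CF]\subset\CF$, this proves integrability. For the last assertion take $\CF=T_1$ and use Lemma \ref{tangent}.
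\end{proof}

\begin{lemma}\label{bundle}
If $e_1=\iota-1$, then $f_1$ is a $\PP^{\iota-1}$-bundle outside a subset of codimension at least 2 in $X$, and
$$w_{e_1+1}=\frac{(n-e_1)\gamma_1}{d_2}\,w_{e_1}.$$
\end{lemma}
\begin{proof}
Let $B\subset Y_1$ be a general complete intersection curve. Its inverse image $X_B$ is smooth of dimension $\iota$. An extremal ray of $X_B$ over $B$ has length at least $\iota$. By the Ionescu--Wi\'sniewski inequality \cite{Wi} its contraction is $X_B\to B$, which is therefore a projective bundle by (A). Every prime divisor not dominating $Y_1$ is a pull-back from $Y_1$, so the first assertion follows.

On a projective bundle over a curve, $K_{X_B/B}^{\iota}=0$. Hence $(\iota L_1-\gamma_1L_2)^{\iota}.L_2^{n-\iota}=0$, that is,
$$L_1^{\iota}.L_2^{n-\iota}=\gamma_1L_1^{\iota-1}.L_2^{n-\iota+1}.$$
Since $d_1=\iota$, this is the stated formula.
\end{proof}

If $g=2$, then $n=2\iota$, $e_j=\iota-1$ and $d_j=\iota$. Lemma \ref{bundle} gives
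$$w_\iota=\frac{\iota+1}{\iota}\gamma_1w_{\iota-1}=\frac{\iota+1}{\iota}\gamma_2w_{\iota+1}.$$
By (\ref{mean}) it follows in this case that
\begin{equation}\label{eps}
u_1=1+\varepsilon,\quad u_2=1-\varepsilon,\quad|\varepsilon|<\frac1{2\iota},\quad\operatorname{sign}\varepsilon=\operatorname{sign}(\gamma_1-\gamma_2).
\end{equation}

\begin{lemma}\label{cone}
Let $g=2$. Suppose that $\CG\subset T_1$ is a foliation of rank $r$, $0<r<e_1$, such that $\CG.C_1=r$ and $\CG+T_2$ is a foliation. Then $\gamma_1=1$, and $T_1\oplus T_2$ is a subbundle of $T_X$ in codimension one.
\end{lemma}
\begin{proof}
{\em A large fibre of $f_2$.}
By (C), on the general fibre $P_t=f_1^{-1}(t)\simeq\PP^{\iota-1}$ the leaves of $\CG$ are the $r$-planes $\Lambda$ through a fixed $V_t\simeq\PP^{r-1}$. The foliation $\CG+T_2$ descends to a foliation of rank $r$ on $Y_2$, whose general leaves have the closures $f_2(\Lambda)$.

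Let $I\subset Y_2$ be the indeterminacy locus of the rational map to the space of these leaves. The variety $f_2(V_t)$ lies on infinitely many of them, so it is contained in $I$. For general $y\in Y_2$ and general $x\in f_2^{-1}(y)$, the variety $f_2(V_{f_1(x)})$ is thus a hypersurface of the leaf through $y$ which lies in $I$. There are only finitely many such hypersurfaces. So $x\mapsto f_2(V_{f_1(x)})$ is constant along the general fibres of both fibrations, and by Lemma \ref{tangent} it is constant.

The fibre of $f_2$ over a point of this constant variety meets every $P_t$. It therefore has a component $Z$, of dimension $\iota+1$, which is finite and surjective over $Y_1$.

\smallskip\noindent{\em The map $f_1$ is a projective bundle.}
Any fibre $P$ of $f_1$ has a component $P_0$ meeting $Z$. The intersection is finite, so $\dim P_0=\iota-1$. The limits in $P$ of general fibres cover $P$, and they form a connected family of cycles because $Y_1$ is normal. Lines have degree $\iota$ and cannot break, so any two points of such a limit are joined by an irreducible curve in it.

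Consequently, a limit through a point of $P_0$ that lies on no other component of $P$ has support $P_0$. Having support $P_0$ is then an open and closed condition on the limits, and $P=P_0$. By (A), $f_1$ is a projective bundle. Its base is a Fano manifold with $-K_{Y_1}=(\iota+\gamma_1)L_2$.

\smallskip\noindent{\em The base is a quadric.}
Let $\Gamma$ be the normalisation of a rational curve in $Y_1$. Write the induced bundle as $\PP(\bigoplus\OO(a_i))$ with $\min a_i=0$. On it $L_1$ is nef and has degree one on lines in the fibres. It is not ample, because it is trivial on $Z$. So $L_1$ is the tautological class.

A section with $L_1$-degree zero has anticanonical degree $\iota(L_2.\Gamma)$, whence $L_2.\Gamma\ge1$. Moreover $\gamma_1(L_2.\Gamma)=\sum a_i$ is an integer. By (B), $Y_1$ is $\PP^{\iota+1}$ or $Q^{\iota+1}$. Taking for $\Gamma$ a line, we find that $L_2$ is the hyperplane class, and that $\gamma_1=2$ or $\gamma_1=1$ respectively.

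Suppose that $Y_1=\PP^{\iota+1}$. Then $X=\PP(\CE)$ with $\rk\CE=\iota$ and tautological class $L_1$. The class $L_1$ has numerical dimension $\iota+1$, so the total Segre class is $1+s_1h+s_2h^2$ with $s_2\ne0$. We have $c_{\iota+1}(\CE)=0$ by the rank. Also $c_\iota(\CE)=0$, since the pull-back of $\CE$ to $Z$ has a numerically trivial line bundle as a quotient. But the power series $(1+s_1h+s_2h^2)^{-1}$ cannot have two consecutive zero coefficients.

Hence $Y_1=Q^{\iota+1}$ and $\gamma_1=1$. As $L_2$ is the hyperplane class, $f_1$ embeds linearly every fibre of $f_2$ along which $f_2$ is a projective bundle. The last assertion now follows from Lemma \ref{bundle}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
By Theorem \ref{fol} it suffices to show that $\deg\CF\le k$ for every foliation $\CF\ne T_X$ of rank $k$. Put
$$\CF_j=\CF\cap T_j,\qquad k_j=\rk\CF_j,\qquad a_j=\CF.C_j .$$
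Then $\deg\CF=a_1u_1+a_2u_2$ and $k_1+k_2\le k$. By (\ref{fibre}) and Lemma \ref{nu}, $a_j\le k_jd_j/e_j$.

If $g=0$, then $u_j=e_j/d_j$ by (\ref{range}), and we are done. Assume from now on that $g\ge1$. Then $e_j\le\iota$, so $d_j\in\{e_j,e_j+1\}$.

\smallskip\noindent{\em Case 1: $\CF$ contains neither $T_1$ nor $T_2$.}
Here $a_j\le k_j$, so we are done unless, say, $u_1>1$. By (\ref{range}) this forces $n=2\iota$, $d_1=\iota$, $e_2=\iota-1$, $u_1\le1+1/\iota$ and $u_2<1$.

If $g=1$, then $e_1=d_1=\iota$, and (\ref{fibre}) gives $a_1\le\max(k_1-1,0)$. Hence $a_1u_1\le k_1$, and $\deg\CF\le k$.

Let $g=2$, and suppose that $\deg\CF>k$. By (\ref{eps}) we have $\varepsilon k_1<1/2<u_2$. So necessarily $k=k_1+k_2$, $a_1=k_1>0$ and $a_2=k_2$. Lemma \ref{nu} shows that $\CF_1.C_1=k_1$ and that $\CF+T_2=\CF_1+T_2$ is a foliation. Lemma \ref{cone} gives $\gamma_1=1\le\gamma_2$. Then $u_1\le1$ by (\ref{eps}), a contradiction.

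\smallskip\noindent{\em Case 2: $\CF$ contains one of them, say $T_1$.}
By Lemma \ref{tangent} it does not contain $T_2$. Put $q=n-k$, $b=d_2-a_2$ and $q_2=e_2-k_2\ge1$. Then $c_1(T_X/\CF)=bL_2$, and we must show that $bu_2\ge q$.

The number $q-q_2\le g$ is the corank of $\CF+T_2$. By Lemmas \ref{nu} and \ref{tangent},
\begin{equation}\label{b}
b\ge q_2d_2/e_2+\nu_2,\qquad\text{and }\nu_2\ge1\text{ if }q>q_2 .
\end{equation}
Since $u_2\ge e_2/d_2$, this settles the case $q=q_2$. Assume that $q>q_2$.

Let $g=1$, so that $q=q_2+1$. If $d_2=e_2$, then $b\ge q$ and $u_2\ge1$. If $d_2=e_2+1$, then $b\ge q+1$, which suffices when $q\le e_2$. There remains the case $\CF=T_1$, where $q=d_2=e_2+1$ and $b=d_2+\gamma_1$. Here
$$d_2u_2=e_2+p,\qquad p=\frac{w_{e_1}}{w_{e_1}+w_{e_1+1}} .$$
At least one $e_j$ equals $\iota-1$. Lemma \ref{bundle} gives $p=1/(1+\gamma_1)$ if $j=1$, and $p\ge1/2\ge1/(1+\gamma_1)$ if $j=2$. Therefore
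$$d_2\,bu_2\ge\big(e_2+(1+\gamma_1)\big)\Big(e_2+\frac1{1+\gamma_1}\Big)\ge(e_2+1)^2=d_2q .$$

Let $g=2$. Then $q+1\le\iota+2\le2\iota$, so by (\ref{eps}) we are done if $b\ge q+1$. Otherwise (\ref{b}) and Lemma \ref{nu} force
$$b=q=q_2+2,\qquad\nu_2=1,\qquad\CF=T_1+\CF_2,\qquad\CF_2.C_2=k_2 .$$
If $k_2=0$, then $\CF=T_1$, and $b=q$ reads $\iota+\gamma_1=\iota+1$. If $k_2>0$, apply Lemma \ref{cone} to $\CF_2$ with the fibrations interchanged. It shows that $T_1\oplus T_2$ is saturated in codimension one, so $\gamma_1=\nu_2$. In both cases $\gamma_1=1$. By (\ref{eps}) we get $u_2\ge1$, and $bu_2\ge q$.
\end{proof}

\begin{example}\label{example}
Let $N$ be the null correlation bundle on $\PP^3$, and let $X=\PP(\OO\oplus N(1))$. We show that $X$ is a Fano 5-fold of pseudoindex 2 for which the conclusion of Theorem \ref{main1} fails.

Let $\xi$ be the tautological class and $H$ the hyperplane class. Since $N(1)$ is globally generated, $\xi$ and $H$ are nef and $-K_X=3\xi+2H$ is ample. The pseudoindex is 2, attained by the lines in the section given by the quotient $\OO$. From $c(N(1))=1+2h+2h^2$ we get
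$$\xi^2H^3=1,\qquad\xi^3H^2=2,\qquad\xi^4H=2,\qquad\xi^5=0,$$
and therefore
$$\xi.(-K_X)^4=960,\qquad H.(-K_X)^4=810,\qquad\mu(T_X)=900 .$$
Scaling the summand $\OO$ gives a vector field vanishing on the divisor $\PP(N(1))\in|\xi|$. So $\OO(\xi)\subset T_X$, and $T_X$ is unstable.

There are two nontrivial contractions. For the projection to $\PP^3$, the relative tangent sheaf has rank 2 and $c_1=3\xi-2H$, hence slope 630. The other contraction maps $X$ onto the cone over $Q^3$. Away from the vertex it is a pull-back of the $\PP^1$-bundle $\PP(N(1))\to Q^3$. Its relative tangent sheaf has rank 1 and $c_1=-K_X-4\xi=2H-\xi$, hence slope 660. Neither sheaf is destabilising.

Finally, the extension $0\to\OO\to\Omega^1_{\PP^3}(2)\to N(1)\to0$ deforms $X$ to the flag manifold $\PP(\Omega^1_{\PP^3}(2))$, which is K\"ahler--Einstein. This degeneration itself is known; see \cite{Li}. \hfill$\Box$
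\end{example}

\end{document}
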